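# A parity proof of the Angeltveit–Gerhardt–Hesselholt theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that $K_{2i+1}(\mathbb Z[x]/(x^m),(x))$ is free of rank $m-1$ and that $K_{2i}(\mathbb Z[x]/(x^m),(x))$ has order $(mi)!\,(i!)^{m-2}$. A parity argument for the norm map of the circle replaces the equivariant and prismatic computations of the earlier proofs.

## Introduction

Fix $m\ge1$ and put $A=\mathbb Z[x]/(x^m)$.

**Theorem** (Angeltveit–Gerhardt–Hesselholt [AGH, Theorem A]). *For every $i\ge0$:*

1. *$K_{2i+1}(A,(x))$ is free abelian of rank $m-1$;*
2. *$K_{2i}(A,(x))$ is finite of order $(mi)!\,(i!)^{m-2}$.*

**Earlier proofs.** Soulé [So] and Staffeldt [St] proved finite generation and found the ranks. I know of two proofs of the full theorem.

The original proof [AGH] starts from the Hesselholt–Madsen formula obtained from cyclic polytopes [HM]. Its main input is the computation of the equivariant groups $\mathrm{TR}^n_{q-\lambda}(\mathbb Z;p,\mathbb Z/p)$ for all $n$ and $\lambda$, due to Tsalidis and to Angeltveit–Gerhardt [AG]. It then needs a Bockstein argument and two inductions over the pages of spectral sequences.

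Riggenbach [Ri] reproved the $p$-adic part using quasisyntomic descent and Nygaard-filtered prismatic cohomology. He also extended the theorem to number rings, with [So, St] as rational input. Bouis [Bou] deduced an integral motivic refinement from his computation.

For the analogous problem over perfect fields, there are short proofs by Speirs [Sp] and Sulyma [Su].

**What is new.** Only the proof is new. Filter $K(A,(x))$ by the weight in $x$. The graded pieces are suspensions of homotopy orbit spectra for the circle, and the difficulty is to control the torsion in the even homotopy of these orbit spectra. We observe that all this torsion comes from a spectrum with only even homotopy groups. The norm map has degree one, so it kills the torsion (Lemma 2(d)). An induction on the weight then gives both parts of the theorem.

The proof computes no TR-groups and uses neither cyclic polytopes nor prismatic cohomology. The only nonzero differential it evaluates is Connes' operator on ordinary Hochschild homology. All primes are treated alike, and finite generation and the ranks are proved along the way. No result of [AGH] is used.

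Several ideas are borrowed. Induction on the weight by means of the Frobenius comes from [Sp]. Computing the ratio of the orders of two adjacent groups comes from [AGH]. Lemma 1 uses THH relative to $\mathbb S[x]$ as in [KN], and is a spectrum-level form of the floor and ceiling complex of [Su].

## 1. Standard inputs

Write $\mathbb T$ for the circle group and $T=\mathrm{THH}(\mathbb Z)$. All actions are Borel actions. For a spectrum $Y$ with $\mathbb T$-action there is a natural cofibre sequence
$$\Sigma Y_{h\mathbb T}\xrightarrow{\ \mathrm{Nm}\ }Y^{h\mathbb T}\xrightarrow{\ \mathrm{can}\ }Y^{t\mathbb T}.$$
We use five known results.

**(I1) The trace** ([DGM, Theorem 7.0.0.2] and [NS, Corollary 1.5, Lemma II.4.2]). For $X=\mathrm{THH}(A,(x))$,
$$K(A,(x))\simeq\operatorname{fib}\Big(\varphi-\mathrm{can}\colon X^{h\mathbb T}\to\prod_p\,(X^{t\mathbb T})^\wedge_p\Big).$$
Here $(Y^{t\mathbb T})^\wedge_p\simeq(Y^{tC_p})^{h\mathbb T}$ for bounded below $Y$, and the $p$-component of $\varphi$ is induced by the Frobenius $\varphi_p\colon X\to X^{tC_p}$.

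**(I2) Bökstedt's theorem** (see [KN] for a short proof). We have $\pi_0T=\mathbb Z$ and $\pi_{2j-1}T=\mathbb Z/j$ for $j\ge1$. The other homotopy groups vanish.

**(I3) Weights** (see [Sp, §4]). Giving $x$ weight one splits $\mathrm{THH}(\mathbb S[x]/(x^m))$ as a sum $\bigoplus_{w\ge0}B_w$ of finite spectra with $\mathbb T$-action. For a ring $k$,
$$\mathrm{THH}(k[x]/(x^m))=\bigoplus_{w\ge0}\mathrm{THH}(k)\otimes B_w.$$
If $p\nmid w$, then $(\mathrm{THH}(k)\otimes B_w)^{tC_p}=0$. The Frobenius takes weight $w$ to weight $pw$, where it is the map
$$\varphi_p\otimes\mathrm{id}\colon\ \mathrm{THH}(k)\otimes B_w\to \mathrm{THH}(k)^{tC_p}\otimes B_w\simeq(\mathrm{THH}(k)\otimes B_{pw})^{tC_p}.$$
The same statements hold for $k[x]$.

The argument in [Sp] works for any $k$. The weight $w$ part of the cyclic bar construction is a finite $C_p$-complex. Its fixed set is the weight $w/p$ part, or the base point if $p\nmid w$, and the Tate construction kills free cells.

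**(I4) Hochschild homology** ([BACH]; see [Sp, §3]). For $w\ge1$ we always write
$$a=\lfloor w/m\rfloor,\qquad b=\lceil w/m\rceil .$$
The weight $w$ part of $\mathrm{HH}_*(A)$ is $\pi_*(\mathbb Z\otimes B_w)$. If $m\nmid w$, it is $\mathbb Z$ in degrees $2a$ and $2a+1$, and Connes' operator is multiplication by $\pm w$. If $m\mid w$, it is $\mathbb Z/m$ in degree $2a-1$. It vanishes in all other degrees.

**(I5) The Frobenius of $\mathbb Z$** ([BM] for odd $p$, [Ro] for $p=2$). The cofibre $D$ of $\varphi_p\colon T^\wedge_p\to T^{tC_p}$ has homotopy only in negative degrees.

Section 5 recalls a short deduction of (I5) from the corresponding fact for $\mathbb F_p$. So we do not depend on the computations of [BM, Ro].

We also use the following elementary fact.

**Parity.** *If the homotopy of $Y$ lies in degrees of one parity, then that of $Y_{h\mathbb T}$ and $Y^{h\mathbb T}$ lies in degrees of the same parity. Moreover, $\pi_qY_{h\mathbb T}$ has a filtration with quotients $\pi_{q-2k}Y$, $k\ge0$.*

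This follows by induction over the cells of $B\mathbb T=\mathbb{CP}^\infty$. For the fixed points, the resulting tower is surjective on homotopy groups, so there is no $\lim^1$ term.

## 2. One weight at a time

Fix $w\ge1$.

**Lemma 1.** *There is a $\mathbb T$-equivariant cofibre sequence $B_w\to P_w\to Q_w$ in which the underlying spectra of $P_w$ and $Q_w$ are $S^{2a}$ and $S^{2b}$.*

*Proof.* Let $B=\mathrm{THH}(\mathbb S[x]/(x^m))$. The augmentation $\mathrm{THH}(\mathbb S[x])\to\mathbb S[x]$ is an equivariant map of graded $E_\infty$-rings, with trivial action on the target. Put
$$P=B\otimes_{\mathrm{THH}(\mathbb S[x])}\mathbb S[x],\qquad Q=\operatorname{cofib}(B\to P).$$
These spectra are connective. By the Hurewicz theorem, it suffices to compute the homology of their weight $w$ parts.

We have $\mathbb Z\otimes P=\mathrm{HH}(A/\mathbb Z[x])$. The homotopy ring of $A\otimes^{L}_{\mathbb Z[x]}A$ is an exterior $A$-algebra $\Lambda$ on a class of degree $1$ and weight $m$. The $A$-module $\operatorname{Tor}^\Lambda(A,A)$ is free on classes $y_j$ of total degree $2j$ and weight $mj$, for $j\ge0$. Since these degrees are even, $\pi_*(\mathbb Z\otimes P)=\bigoplus_j Ay_j$. Its weight $w$ part is $\mathbb Z\cdot x^{w-ma}y_a$, in degree $2a$.

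The cofibre of $\mathrm{HH}(\mathbb Z[x])\to\mathbb Z[x]$ is the module $\Sigma^2\mathbb Z[x]\,dx$, with $dx$ of weight one. By base change,
$$\mathbb Z\otimes Q_w\simeq\Sigma^2\,\mathbb Z\otimes P_{w-1}.$$
This is $\mathbb Z$ in degree $2\lfloor (w-1)/m\rfloor+2=2b$. ∎

Put $X_w=T\otimes B_w$ and $H_q(w)=\pi_q\big((X_w)_{h\mathbb T}\big)$.

**Lemma 2.** *Let $i\ge0$.*

**(a)** *The group $H_q(w)$ is finitely generated, and it is finite for odd $q$. The spectrum $X_w^{t\mathbb T}$ is profinitely complete.*

**(b)** *Suppose $w>mi$. Then $H_q(w)=0$ for $q<2i$. The group $H_{2i}(w)$ is $\mathbb Z$ if $w<m(i+1)$, and is zero otherwise.*

**(c)** *Suppose $w\le mi$. Then $H_{2i}(w)$ is finite, and*
$$\frac{|H_{2i-1}(w)|}{|H_{2i-2}(w)_{\rm tors}|}=c(w):=\begin{cases}w\,(i-a)&\text{if } m\nmid w,\\ m&\text{if } m\mid w.\end{cases}$$

**(d)** *For every $j$, the norm $H_{2j}(w)\to\pi_{2j+1}X_w^{h\mathbb T}$ kills the torsion subgroup.*

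*Proof.* Let $U=\tau_{\ge1}T$. Tensor the equivariant cofibre sequence $U\to T\to\mathbb Z$ with $B_w$ and take homotopy orbits. This gives an exact sequence
$$\cdots\to \mathrm{HC}_{q+1}\to L_q\to H_q(w)\to \mathrm{HC}_q\to L_{q-1}\to\cdots,\tag{1}$$
where $L_q=\pi_q(U\otimes B_w)_{h\mathbb T}$ and $\mathrm{HC}_q$ is the cyclic homology of $A$ in weight $w$.

By (I4), cyclic homology is as follows. For $j\ge b$, the group $\mathrm{HC}_{2j-1}$ is $\mathbb Z/w$ if $m\nmid w$, and $\mathbb Z/m$ if $m\mid w$. In addition, $\mathrm{HC}_{2a}=\mathbb Z$ if $m\nmid w$. All other groups vanish.

To study $L_q$, use the equivariant cofibre sequence supplied by Lemma 1:
$$E\to U\otimes B_w\to O,\qquad E=\Sigma^{-1}U\otimes Q_w,\quad O=U\otimes P_w.$$
By (I2), $E$ has only even homotopy and $O$ has only odd homotopy. Parity gives exact sequences
$$0\to L_{2j-1}\to\pi_{2j-1}O_{h\mathbb T}\to\pi_{2j-2}E_{h\mathbb T}\to L_{2j-2}\to0.\tag{2}$$
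It also shows that the two middle groups have orders $(j-a)!$ and $(j-b)!$, where we read $n!$ as $1$ for $n\le0$. In particular, every $L_q$ is finite.

(a) The first assertion follows from (1). For the second, recall that profinitely complete spectra are closed under limits, cofibres and extensions, and include all spectra with finite homotopy groups. Both $U\otimes B_w$ and its homotopy orbits have finite homotopy groups. Hence $(U\otimes B_w)^{h\mathbb T}$ and $(U\otimes B_w)^{t\mathbb T}$ are complete. By (I4), the periodic cyclic homology $(\mathbb Z\otimes B_w)^{t\mathbb T}$ has finite homotopy groups. So the extension $X_w^{t\mathbb T}$ is complete.

(b) Here $a\ge i$ and $b\ge i+1$, so (2) gives $L_q=0$ for $q\le2i$. Thus $H_q(w)=\mathrm{HC}_q$ for $q\le 2i$, and these groups are as claimed.

For (c) and (d), note that $L_{2j}$ is finite and $\mathrm{HC}_{2j}$ is torsion-free. Therefore
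$$H_{2j}(w)_{\rm tors}=\operatorname{im}\big(L_{2j}\to H_{2j}(w)\big).\tag{3}$$

(c) Here $b\le i$ and $\mathrm{HC}_{2i}=0$, so $H_{2i}(w)$ is finite. By (1) and (3), the sequence
$$0\to L_{2i-1}\to H_{2i-1}(w)\to \mathrm{HC}_{2i-1}\to L_{2i-2}\to H_{2i-2}(w)_{\rm tors}\to0$$
is exact. Using (2), the required ratio equals
$$|\mathrm{HC}_{2i-1}|\cdot\frac{|L_{2i-1}|}{|L_{2i-2}|}=|\mathrm{HC}_{2i-1}|\cdot\frac{(i-a)!}{(i-b)!}=c(w).$$

(d) By (2) and (3), every torsion class in $H_{2j}(w)$ comes from $\pi_{2j}E_{h\mathbb T}$ along the equivariant map $E\to X_w$. By naturality, its norm comes from $\pi_{2j+1}E^{h\mathbb T}$. This group is zero by parity. ∎

## 3. Reduction to weights at most $mi$

By Lemma 1, the connectivity of $X_w$ tends to infinity with $w$. Hence the sum $X=\bigoplus_{w\ge1}X_w$ is also a product, and its homotopy orbits, fixed points and Tate constructions are the products of those of the $X_w$. By (I1) and Lemma 2(a),
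$$K(A,(x))\simeq\operatorname{fib}\Big(\varphi-\mathrm{can}\colon\prod_{w\ge1}X_w^{h\mathbb T}\to\prod_{w\ge1}X_w^{t\mathbb T}\Big).$$

The map $\mathrm{can}$ preserves weights, and $\varphi$ strictly raises them. So we may divide out the factors of weight greater than $n$. Call the resulting fibre $K^{\le n}$. Then $K^{\le0}=0$, $K(A,(x))=\lim_nK^{\le n}$, and
$$\operatorname{fib}(K^{\le w}\to K^{\le w-1})\simeq\operatorname{fib}\big(\mathrm{can}\colon X_w^{h\mathbb T}\to X_w^{t\mathbb T}\big)\simeq\Sigma(X_w)_{h\mathbb T}.$$
We obtain exact sequences
$$K^{\le w-1}_{q+1}\to H_{q-1}(w)\to K_q^{\le w}\to K_q^{\le w-1}\to H_{q-2}(w).\tag{4}$$
By Lemma 2(a) and induction, $K_q^{\le n}$ is finitely generated, and it is finite for even $q$. By Lemma 2(b), the tower is eventually constant in each degree. Thus $K_q(A,(x))=K_q^{\le n}$ for large $n$.

Now fix $i\ge0$ and let $w>mi$. By Lemma 2(b), sequence (4) gives $K_{2i}^{\le w}\cong K_{2i}^{\le w-1}$ and an exact sequence
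$$0\to H_{2i}(w)\to K_{2i+1}^{\le w}\to K_{2i+1}^{\le w-1}\to0.$$
It is exact on the left because $K_{2i+2}^{\le w-1}$ is finite and $H_{2i}(w)$ is torsion-free. The left term is $\mathbb Z$ for the $m-1$ weights $mi<w<m(i+1)$, and zero for all larger weights. An extension of free abelian groups is free, so the theorem follows from the next proposition.

**Proposition 3.** *We have $K_{2i+1}^{\le mi}=0$ and $|K_{2i}^{\le mi}|=(mi)!\,(i!)^{m-2}$.*

## 4. Proof of Proposition 3

Both groups are finitely generated, so we may work one prime $p$ at a time. For $1\le w\le mi$, put
$$\mathrm{TC}^-_q(w)=\pi_q\big((X_w^{h\mathbb T})^\wedge_p\big),\qquad \mathrm{TP}_q(w)=\pi_q\big((X_w^{t\mathbb T})^\wedge_p\big).$$
Set $\mathrm{TC}^-_q(w/p)=0$ if $p\nmid w$. The $p$-completed norm sequence reads
$$\cdots\to H_{q-1}(w)\otimes\mathbb Z_p\xrightarrow{\mathrm{Nm}}\mathrm{TC}^-_q(w)\xrightarrow{\mathrm{can}}\mathrm{TP}_q(w)\to H_{q-2}(w)\otimes\mathbb Z_p\xrightarrow{\mathrm{Nm}}\cdots.\tag{5}$$

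**Step 1: the Frobenius.** By (I3), the cofibre of $\varphi_p\colon(X_w)^\wedge_p\to X_{pw}^{tC_p}$ has underlying spectrum $D\otimes B_w$. By Lemma 1, this is an extension of $\Sigma^{2a}D$ by $\Sigma^{2b-1}D$. Since $a\le b\le i$, (I5) shows that its homotopy lies in degrees less than $2i$. Homotopy fixed points preserve this bound. Also, $\mathrm{TP}_q(w)=0$ when $p\nmid w$, by (I1) and (I3). Hence
$$\varphi\colon \mathrm{TC}^-_q(w/p)\xrightarrow{\ \cong\ }\mathrm{TP}_q(w)\qquad\text{for }q\ge2i,\ 1\le w\le mi.\tag{6}$$

It follows that for $q\ge2i$ there is a short exact sequence
$$0\to K_q^{\le mi}\otimes\mathbb Z_p\to\bigoplus_{w\le mi}\mathrm{TC}^-_q(w)\xrightarrow{\varphi-\mathrm{can}}\bigoplus_{w\le mi}\mathrm{TP}_q(w)\to0.\tag{7}$$
Indeed, it suffices to show that $\varphi-\mathrm{can}$ is surjective for all $q\ge2i$. By (6), each element of $\mathrm{TP}_q(w)$ has the form
$$\varphi(u)=(\varphi-\mathrm{can})(u)+\mathrm{can}(u).$$
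The last term is zero or has smaller weight, so surjectivity follows by induction on $w$.

**Step 2: odd degree.** The group $H_{2i}(w)$ is finite by Lemma 2(c), so the norm vanishes on it by Lemma 2(d). By (5) and (6), we get an injection
$$\mathrm{TC}^-_{2i+1}(w)\hookrightarrow \mathrm{TP}_{2i+1}(w)\cong \mathrm{TC}^-_{2i+1}(w/p).$$
By induction on $w$, all these groups vanish. Thus $K^{\le mi}_{2i+1}\otimes\mathbb Z_p=0$ by (7). Since $p$ is arbitrary, $K^{\le mi}_{2i+1}=0$.

**Step 3: even degree.** Since $\mathrm{TP}_{2i+1}(w)=0$, sequence (5) gives an exact sequence
$$0\to H_{2i-1}(w)\otimes\mathbb Z_p\to \mathrm{TC}^-_{2i}(w)\to \mathrm{TP}_{2i}(w)\xrightarrow{\ \partial\ }H_{2i-2}(w)\otimes\mathbb Z_p .$$
The first group is finite. By (6) and induction on $w$, so are the next two. The image of $\partial$ is therefore torsion. It is also the kernel of the norm, which contains all the torsion by Lemma 2(d). So the image of $\partial$ is exactly the torsion subgroup.

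By Lemma 2(c), the ratio $|\mathrm{TC}^-_{2i}(w)|/|\mathrm{TP}_{2i}(w)|$ is the $p$-part of $c(w)$. Applying (7) at every prime, we conclude that
$$|K_{2i}^{\le mi}|=\prod_{w=1}^{mi}c(w).$$

The $i$ multiples of $m$ contribute $m^i$ to this product. The remaining weights $w$ have product $(mi)!/(m^i\,i!)$. Among them, the factor $i-\lfloor w/m\rfloor$ takes each value $1,\dots,i$ exactly $m-1$ times. Hence
$$|K_{2i}^{\le mi}|=m^i\cdot\frac{(mi)!}{m^i\,i!}\cdot(i!)^{m-1}=(mi)!\,(i!)^{m-2}.$$
This proves Proposition 3 and the theorem. ∎

## 5. Appendix: a proof of (I5)

This section is included for completeness. The method is that of Hahn–Wilson [HW, §4], and the filtration goes back to Brun [Br].

On homotopy groups, the Frobenius of $\mathrm{THH}(\mathbb F_p)$ is the inclusion $\mathbb F_p[u]\subset\mathbb F_p[u^{\pm1}]$ with $|u|=2$ [NS, §IV.4]. So its cofibre $D'$ has homotopy in degrees at most $-2$.

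Write $R=\mathrm{THH}(\mathbb S[z])=\bigoplus_{n\ge0}R_n$. Here $R_0=\mathbb S$ and $R_n=\Sigma^\infty_+(\mathbb T/C_n)$ for $n\ge1$. The homology of $R$ is $\mathbb Z[z]\oplus\mathbb Z[z]\,dz$, so multiplication by $z$ is an equivalence $R_n\to R_{n+1}$ for $n\ge1$.

Filter $\mathbb Z$ by the ideals $p^n\mathbb Z$, with associated graded ring $\mathbb F_p[z]$. The cyclic bar construction gives an equivariant tower of connective spectra $F^nT$ with
$$F^0T=T,\qquad F^nT/F^{n+1}T=\mathrm{THH}(\mathbb F_p)\otimes R_n.$$
The Frobenius refines to compatible maps $F^nT\to(F^{pn}T)^{tC_p}$, which induce the Frobenius of $\mathrm{THH}(\mathbb F_p[z])$ on graded pieces [AMMN, Appendix A]. Put
$$D^n=\operatorname{cofib}\big((F^nT)^\wedge_p\to(F^{pn}T)^{tC_p}\big),$$
so that $D^0=D$.

By (I3), the graded pieces strictly between $pn$ and $pn+p$ have trivial Tate construction, and $D^n/D^{n+1}\simeq D'\otimes R_n$. This has homotopy only in negative degrees, because $R_n$ has cells of dimension at most one. The same bound holds for each $D^0/D^n$, and hence for their limit. It remains to show that $\lim_nD^n=0$.

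The filtered ring $p^\bullet\mathbb Z$ is the base change of $z^\bullet\mathbb S[z]$ along $\mathbb S[z]\to\mathbb Z$, $z\mapsto p$. Since THH preserves pushouts of $E_\infty$-algebras, $F^nT\simeq T\otimes_RR_{\ge n}$. For $n\ge1$, multiplication by $z$ is an $R$-linear equivalence $R_{\ge n}\to R_{\ge n+1}$. So the transition map $F^{n+1}T\to F^nT$ is an equivalence followed by multiplication by $p$.

It follows that $Y=\lim_nF^nT$ satisfies $Y/p=0$, whence $Y^\wedge_p=0$ and $Y^{tC_p}=0$. Both functors commute with limits of towers of connective spectra. For the Tate construction this holds because $BC_p$ has finite skeleta. Therefore $\lim_nD^n=0$. ∎
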